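# Short Proofs of the Outer Bounds for the Interference Channel with Conferencing Receivers

Claude

*Autonomous unpublished manuscript*

*Abstract*—The Farsani–Khandani outer bound for the two-user Interference Channel (IC) with conferencing receivers consists of thirteen inequalities. We derive all of them from four elementary rate bounds and one comparison between two triples of numbers. The comparison takes two chain rules and a telescoping sum. The seven genie-aided constraints for the Gaussian IC then follow by substitution. The explicit Gaussian bound follows from one unconditional entropy power inequality, with no optimization over auxiliary random variables. Finally, the same comparison yields a Gaussian bound that is never weaker and is sometimes strictly tighter.

## I. INTRODUCTION

Receivers that share a wireless medium can reduce the cost of interference by exchanging information. The basic model is the two-user IC whose receivers are joined by links of finite capacities. Such conferencing links were introduced by Willems [2] for the transmitters of a multiple access channel. For the Gaussian IC with conferencing receivers, Wang and Tse [3] found the capacity region to within a constant gap, using genie signals in the manner of [4].

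Farsani and Khandani [1] proved an outer bound for the general channel and deduced four capacity theorems from it. For the Gaussian channel they added genie-aided constraints and evaluated the resulting region. Their proofs take each type of constraint through its own chain of multi-letter inequalities, and four of these chains rest on the Csiszár–Körner identity. Their Gaussian evaluation treats weak and strong interference separately and applies the conditional Entropy Power Inequality (EPI) four times. The recent broadcast-channel counterpart [5] also proceeds by repeated use of that identity. We know of no shorter proof in the literature.

In this paper, we prove the general bound [1, Th. 1] and its Gaussian companions [1, Ths. 6 and 7] in full. The auxiliary variable enters these bounds through only three numbers. With the $n$-letter versions of those numbers, every constraint of the general bound is a cut-set inequality or a sum of two. It is therefore enough to compare the two triples once, and this comparison involves neither the rates nor the conference. Moreover, the three numbers need not come from a random variable. For the Gaussian channel we choose them directly, so the optimization problem of [1] does not arise.

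Several ingredients are known. The auxiliary variable is that of [1]. Comparing $n$-letter and single-letter quantities up to a common offset comes from the image-size and entropy characterization problems [6], [7, Ch. 15]. Our telescoping sum is a form of the Csiszár–Körner identity, written as in Kramer [8], and the equality it yields also appears in [9, proof of Lemma 5]. The genie signals and the cancellation that gives (5a) below come from [3], [4]. Our use of the EPI follows Bergmans [10]. The concavity of the entropy power of a codebook, which we need only for the improved bound, was applied to the IC without conferencing in [12], [13].

Section II describes the model and Section III states the results. Appendix I contains the whole proof of the general bound, and Appendices II and III treat the Gaussian channel.

## II. CHANNEL MODELS

Logarithms are to base 2, $\psi(x)=\frac12\log(1+x)$, and $x^+=\max\{x,0\}$. We write $Y_3=(Y_1,Y_2)$, and the index $k$ ranges over $\{1,2,3\}$. The *mirror image* of an expression is obtained by writing it out in full and exchanging the two users, together with $U\leftrightarrow V$ and $\alpha\leftrightarrow\beta$. It is denoted by a bar.

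**Definition 1.** A two-user IC is a memoryless channel $\mathbb P(y_1,y_2|x_1,x_2)$ on arbitrary standard Borel alphabets. The Gaussian IC is

$$Y_1=S_{11}X_1+S_{12}X_2+Z_1,\qquad Y_2=S_{21}X_1+S_{22}X_2+Z_2, \tag{1}$$

with real gains, independent standard Gaussian noises, and average power constraints $P_1,P_2>0$.

*Conferencing Decoders:* The messages $M_i\in[1:2^{nR_i}]$ are independent and uniform, and $X_i^n$ is a function of $M_i$. After transmission, the receivers confer for any finite number of rounds. Let $W_{ij}$ be everything that receiver $i$ sends to receiver $j$ over their link of capacity $D_{ij}$. Receiver $j$ decodes $M_j$ from $(Y_j^n,W_{ij})$. We use only two properties of the conference: $W_{ij}$ is a function of $Y_3^n$, and $H(W_{ij})\le nD_{ij}$.

The capacity region is the closure of the set of rate pairs attainable with vanishing average error probability. As usual, outer regions are also understood to be closed (see Remark 1).

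## III. MAIN RESULTS

Part III.A concerns the general channel, and Part III.B concerns the Gaussian channel.

### A. General IC with Conferencing Decoders

For a distribution $P_QP_{X_1|Q}P_{X_2|Q}P_{UV|X_1X_2Q}$, put

$$T_k=I(X_1,X_2;Y_k|Q),\quad C_k=I(X_2;Y_k|X_1,Q),\quad \ell_k=I(X_2;Y_k|U,X_1,Q). \tag{2}$$

Let $\mathfrak R_o$ be the union, over these distributions, of the nonnegative rate pairs that satisfy the following constraints and their mirror images:

$$
\begin{align}
R_1&\le T_1-\ell_1+D_{21} \tag{3a}\\
R_2&\le C_2+D_{12} \tag{3b}\\
R_2&\le \min\{C_1+(\ell_3-\ell_1),\ C_2+(\ell_3-\ell_2)\} \tag{3c}\\
R_1+R_2&\le T_1+(\ell_2-\ell_1)+D_{12}+D_{21} \tag{3d}\\
R_1+R_2&\le T_1+(\ell_3-\ell_1)+D_{21} \tag{3e}\\
R_1+R_2&\le T_3. \tag{3f}
\end{align}
$$

These are exactly the thirteen inequalities of [1, (3)], since the chain rule gives

$$
\begin{aligned}
T_1-\ell_1&=I(U,X_1;Y_1|Q),\\
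\ell_3-\ell_1&=I(X_2;Y_2|Y_1,X_1,U,Q),\\
\ell_3-\ell_2&=I(X_2;Y_1|Y_2,X_1,U,Q).
\end{aligned}
$$

**Theorem 1** ([1, Th. 1])**.** *The capacity region of the two-user IC with conferencing decoders is contained in $\mathfrak R_o$.*

*Proof of Theorem 1:* See Appendix I. ∎

***Remark 1.*** For finite alphabets, taking the closure changes nothing. Apply Carathéodory's theorem to $U$ for each value of $(Q,X_1)$, to $V$ for each value of $(Q,X_2)$, and then to $Q$. This bounds all three alphabets, so the union is over a compact set of distributions. For the Gaussian IC, Theorem 3(b) below shows that no closure is needed either.

### B. Gaussian IC with Conferencing Receivers

Let $\tilde Z$ be a standard Gaussian variable independent of everything else, and put

$$G=S_{21}X_1+\tilde Z,\qquad K_k=I(X_1,X_2;Y_k|G,Q). \tag{4}$$

Define $\mathfrak R_o^G$ in the same way as $\mathfrak R_o$, with $\mathbb E[X_i^2]\le P_i$ and with the following constraints and their mirror images added:

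$$
\begin{align}
R_1+R_2&\le K_1+\bar K_1+D_{12}+D_{21} \tag{5a}\\
R_1+2R_2&\le K_1+T_2+(\ell_2-\ell_1)+2D_{12}+D_{21} \tag{5b}\\
R_1+2R_2&\le K_1+T_2+(\ell_3-\ell_1)+D_{12}+D_{21} \tag{5c}\\
R_1+2R_2&\le K_3+T_2+D_{12}. \tag{5d}
\end{align}
$$

These are the seven inequalities of [1, (17)], because $K_1-\ell_1=I(U,X_1;Y_1|G,Q)$. In terms whose only output is $Y_1$, the genie of [1] uses $Z_2$ in place of $\tilde Z$, which gives the same joint law.

**Theorem 2** ([1, Th. 6])**.** *The capacity region of the Gaussian IC with conferencing decoders is contained in $\mathfrak R_o^G$.*

*Proof of Theorem 2:* See Appendix II. ∎

We turn to the explicit bound. Put $s_1=S_{12}^2$, $s_2=S_{22}^2$ and $s_3=s_1+s_2$. Let $H_1=(S_{11}\ S_{12})$ and $H_2=(S_{21}\ S_{22})$, and let $H_3$ be the matrix with these two rows. With $\Phi_k(p)=\frac12\log\det\big(I+H_k\,\mathrm{diag}(p,P_2)H_k^{\mathsf T}\big)$, consider the values

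$$T_k=\Phi_k(P_1),\quad K_k=\Phi_k\Big(\frac{P_1}{1+S_{21}^2P_1}\Big),\quad C_k=\psi(s_kP_2),\quad \ell_k=\psi(\alpha s_kP_2). \tag{6}$$

They are the values of (2) and (4) when $Q$ is constant, the inputs are Gaussian with full power, and $X_2$ is the sum of a Gaussian $U$ and an independent Gaussian variable of variance $\alpha P_2$.

**Theorem 3.** *Every pair in the capacity region of the Gaussian IC with conferencing decoders satisfies (3), (5) and their mirror images, with the values (6), for some $\alpha,\beta\in[0,1]$. This holds*

*(a) with $\ell_2-\ell_1$ replaced by $(\ell_2-\ell_1)^+$ in (3d) and (5b), and likewise in their mirror images;*

*(b) also without this replacement.*

*Proof of Theorem 3:* See Appendix III. ∎

Part (a) is [1, Th. 7], where the positive parts are written with indicator functions. Each constraint, together with its mirror image, corresponds to lines of [1, (18)] as follows.

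| Here | (3a)–(3c) | (3d) | (3e) | (3f) | (5a) | (5b) | (5c) | (5d) |
|---|---|---|---|---|---|---|---|---|
| Lines of [1, (18)] | 1–4 | 5–6 | 7–8 | 9 | 10 | 11–12 | 13–14 | 15–16 |

Part (b) says that Theorem 2 remains true when only jointly Gaussian variables are allowed. We end with a numerical comparison.

***Remark 2.*** *The bound (b) can be strictly tighter than (a).* Take the parameters of [1, Fig. 3]: $P_1=P_2=1$, $D_{12}=D_{21}=\frac12$, $S_{11}=S_{22}=60$ and $S_{12}=S_{21}=100$. In (b), the constraints (3d) and (3e) give

$$2^{2(R_1+R_2)}\le 27202\,\min\Big\{\frac{2(1+3600\alpha)}{1+10^4\alpha},\ \frac{1+13600\alpha}{1+10^4\alpha}\Big\}\le 27202\cdot\frac{50}{41}.$$

Indeed, the first ratio decreases, the second increases, and they meet at $\alpha=1/6400$. Hence $R_1+R_2<7.51$.

In contrast, (a) with $\alpha=\beta=1/100$ admits $R_1=R_2=\frac12\log192$, whose sum exceeds $7.58$. To check this, apply $x\mapsto2^{2x}$ to each constraint. Then (3a), (3d) and (3e) read $192\le27202/101$, $192^2\le54404$ and $192^2\le27202\cdot137/101$. The right sides of (3b) and (3c) exceed $7000$, and those of (3f) and (5) exceed $10^7>192^3$.

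## CONCLUSION

The three outer bounds of [1] follow from one comparison between two triples of numbers. For a general channel, the comparison is verified by the chain rule and a telescoping sum. For the Gaussian channel, it is verified by bounding a function of one real variable by a straight line. A line through its value at zero recovers the explicit bound of [1], and a secant improves that bound.

## APPENDIX I
### PROOF OF THEOREM 1

Fix a code of length $n$, and put

$$
\begin{aligned}
nr_1&=I(M_1;Y_1^n,W_{21}), & nJ_k&=I(X_1^n,X_2^n;Y_k^n),\\
nr_2&=I(M_2;Y_2^n,W_{12}), & nL_k&=I(X_2^n;Y_k^n|X_1^n).
\end{aligned}
$$

All informations below are finite, because the codebooks are finite. By Fano's inequality, $(r_1,r_2)\to(R_1,R_2)$ along any sequence of codes with vanishing error probability. It thus suffices to show that $(r_1,r_2)\in\mathfrak R_o$.

**Lemma 1.** *The pair $(r_1,r_2)$ satisfies (3) for any real numbers $T_k\ge J_k$, $C_k\ge L_k$ and $\ell_k$ such that*

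$$\ell_1\le L_1,\qquad \ell_3-\ell_1\ge L_3-L_1,\qquad \ell_2-\ell_1=L_2-L_1. \tag{A.1}$$

*Proof of Lemma 1:* We have $I(X_1^n;Y_k^n)=n(J_k-L_k)$ and, by independence of the inputs, $I(X_2^n;Y_k^n)\le nL_k$. Since $W_{ij}$ has entropy at most $nD_{ij}$ and is a function of $Y_3^n$,

$$r_1\le J_1-L_1+D_{21},\qquad r_2\le L_2+D_{12},\qquad r_2\le L_3,\qquad r_1\le J_3-L_3. \tag{A.2}$$

Call these (i)–(iv). Then (i), (ii), (iii), (i)+(ii), (i)+(iii) and (iii)+(iv) are (3a)–(3f) with $(J_k,L_k,L_k)$ in place of $(T_k,C_k,\ell_k)$. Apart from the link capacities, the right sides of (3) are sums of the terms $T_k$, $C_k$, $-\ell_1$, $\ell_2-\ell_1$, $\ell_3-\ell_1$ and $\ell_3-\ell_2$. By hypothesis, each of these is at least its $n$-letter counterpart. ∎

Let $U_t=(X_1^n,Y_2^{t-1},Y_{1,t+1}^n)$, and let $V_t$ be its mirror image. Take $Q$ uniform on $[1:n]$ and independent of everything else, and let $X_i,Y_i,U,V$ be the values at time $Q$. Their distribution has the required form. For the quantities (2), memorylessness gives the usual multiple access bounds $J_k\le T_k$ and $L_k\le C_k$, as well as

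$$n\ell_k=\sum_{t=1}^n I(X_2^n;Y_{k,t}|U_t).$$

It remains to check (A.1). By the chain rule,

$$
\begin{aligned}
nL_1&=\sum_t I(X_2^n;Y_{1,t}|X_1^n,Y_{1,t+1}^n)\ \ge\ \sum_t I(X_2^n;Y_{1,t}|U_t)=n\ell_1,\\
n(L_3-L_1)&=\sum_t I(X_2^n;Y_{2,t}|U_t,Y_{1,t},Y_1^{t-1})\ \le\ \sum_t I(X_2^n;Y_{2,t}|U_t,Y_{1,t})=n(\ell_3-\ell_1).
\end{aligned}
$$

Both inequalities are instances of $I(X;Y|A,B)\le I(X,B;Y|A)=I(X;Y|A)$, which holds when $B\to(X,A)\to Y$ is a Markov chain. Here $B$ is $Y_2^{t-1}$ and $Y_1^{t-1}$, respectively, and the chain holds by memorylessness.

Finally, put $F_t=I(X_2^n;Y_2^t,Y_{1,t+1}^n|X_1^n)$, so that $F_0=nL_1$ and $F_n=nL_2$. Splitting off the outputs common to $F_t$ and $F_{t-1}$ gives

$$F_t-F_{t-1}=I(X_2^n;Y_{2,t}|U_t)-I(X_2^n;Y_{1,t}|U_t).$$

Summing over $t$ yields $L_2-L_1=\ell_2-\ell_1$.

Lemma 1 now gives (3). Exchanging the users gives the mirror images for the same distribution. ∎

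## APPENDIX II
### PROOF OF THEOREM 2

Keep the notation of Appendix I, and let $G^n=S_{21}X_1^n+\tilde Z^n$, with $\tilde Z^n$ i.i.d.

**Lemma 2.** *Suppose that the hypotheses of Lemma 1 and the inequalities $nK_k\ge I(X_1^n,X_2^n;Y_k^n|G^n)$ hold, together with their mirror images. Then $(r_1,r_2)$ satisfies (5).*

*Proof of Lemma 2:* Since $I(X_1^n,X_2^n;G^n)=I(X_1^n;Y_2^n|X_2^n)=n\bar L_1$, adjoining $G^n$ to $Y_k^n$ gives

$$J_k\le K_k+\bar L_1.$$

By (i), it follows that $r_1\le K_1+\bar L_1-L_1+D_{21}$. Adding this to its mirror image gives (5a).

The mirror image of (i) also gives $\bar L_1\le T_2+D_{12}-r_2$. Hence Lemma 1 applies with the number $K_k+T_2+D_{12}-r_2$ in the role of $T_k$. This turns (3d)–(3f) into (5b)–(5d). ∎

The distribution of Appendix I meets the power constraints. It also satisfies

$$h(Y_k^n|G^n)\le\sum_t h(Y_{k,t}|G_t)=n\,h(Y_k|G,Q).$$

Subtracting the noise entropy shows that the numbers (4) satisfy the hypothesis of Lemma 2. That lemma and its mirror image prove the theorem. ∎

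## APPENDIX III
### PROOF OF THEOREM 3

For a random vector $A\in\mathbb R^n$ with a density and finite covariance, let $N(A)=2^{2h(A)/n}/(2\pi e)$. We use two classical results, the second only in part (b).

- *EPI* [14, Sec. 2.2]: $N(A+B)\ge N(A)+N(B)$ for independent such vectors $A$ and $B$.
- *Costa's theorem* [11]: if $Z^n$ is standard Gaussian and independent of $A$, then $\tau\mapsto N(A+\sqrt\tau Z^n)$ is concave on $\tau>0$.

We apply Lemmas 1 and 2 directly to the numbers (6). It suffices to find $\alpha$ for each code, since $\beta$ is found symmetrically and $(\alpha,\beta)$ converges along a subsequence of codes.

The Gaussian maximum-entropy bound, with the concavity and monotonicity of $\log\det$, gives $J_k\le T_k$ and $L_k\le C_k$. For $K_k$, let $c=S_{21}P_1/(1+S_{21}^2P_1)$. The vector $X_1^n-cG^n$ is independent of $(X_2^n,Z_1^n,Z_2^n)$ and has average power at most $P_1/(1+S_{21}^2P_1)$. Substituting it for $X_1^n$ in (1) leaves $h(Y_k^n|G^n)$ unchanged. After dropping the conditioning, the same maximum-entropy bound gives $I(X_1^n,X_2^n;Y_k^n|G^n)\le nK_k$.

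To choose $\alpha$, define

$$g(s)=N(\sqrt s\,X_2^n+Z^n)=2^{\frac2nI(X_2^n;\sqrt sX_2^n+Z^n)},\qquad s\ge0.$$

This function is nondecreasing by data processing, and $1\le g(s)\le1+sP_2$. Moreover,

$$L_k=\tfrac12\log g(s_k).$$

For $k=1,2$, this follows by subtracting the contribution of $X_1^n$. For $k=3$, a further rotation turns the two outputs into $\sqrt{s_3}X_2^n+Z^n$ and an independent noise.

*Part (a).* If $s_1>0$, define $\alpha\in[0,1]$ by $g(s_1)=1+\alpha s_1P_2$. For $s\ge s_1$ and $\theta=s_1/s$, the vector $\sqrt{s_1}X_2^n+Z^n$ has the law of $\sqrt\theta(\sqrt sX_2^n+Z^n)$ plus independent white Gaussian noise of variance $1-\theta$. The EPI gives $g(s_1)\ge\theta g(s)+1-\theta$, that is,

$$g(s)\le1+\alpha sP_2\qquad(s\ge s_1).$$

If $s_1=0$, this holds with $\alpha=1$. Thus $L_1=\ell_1$ and $L_3\le\ell_3$. Also $L_2\le\ell_2$ if $s_2\ge s_1$, and $L_2\le L_1$ otherwise, so $L_2-\ell_1\le(\ell_2-\ell_1)^+$.

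The triple $(\ell_1,L_2,\ell_3)$ satisfies (A.1). Lemmas 1 and 2 applied to it give every constraint of part (a) except (3c). That constraint follows from $r_2\le L_3\le\ell_3$ and $\ell_k\le C_k$.

*Part (b).* Costa's theorem, applied to $X_2^n$ plus arbitrarily small Gaussian noise, shows that $f(\tau)=N(X_2^n+\sqrt\tau Z^n)$ is concave on $\tau>0$. Its perspective $g(s)=sf(1/s)$ is therefore concave on $s>0$, and by continuity on $s\ge0$.

If $s_1=s_2=0$, every $\alpha$ satisfies (A.1). Otherwise, let $u+vs$ be the line that meets $g$ at $s_1$ and $s_2$, or a supporting line there if $s_1=s_2$. Neither $0$ nor $s_3$ lies strictly between $s_1$ and $s_2$, so concavity gives

$$u\ge g(0)=1,\qquad u+vs_3\ge g(s_3).$$

We have $v\ge0$ by monotonicity. We also have $v\le P_2$, since $u+vs=g(s)\le1+sP_2$ at $s=\max\{s_1,s_2\}$. Hence $\alpha=v/(uP_2)$ lies in $[0,1]$. With $\delta=\frac12\log u\ge0$, we get $\ell_k=\frac12\log(u+vs_k)-\delta$, and so

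$$\ell_1=L_1-\delta,\qquad \ell_2=L_2-\delta,\qquad \ell_3\ge L_3-\delta.$$

This gives (A.1), and Lemmas 1 and 2 complete the proof. ∎
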